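\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cF {\mathcal F}
\def \cG {\mathcal G}
\def \Id {\text{\rm Id}}
\def \dist {\text{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A lower bound in Petty's problem \\ in terms of the Dvoretzky dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a normed space containing a $2$-isomorphic copy of $\ell_2^k$ has at least $c (k/\log k)^{3/5}$ equidistant points, where $c>0$ is a universal constant. The previously known exponent was $1/3$. In particular, an $n$-dimensional space with bounded cotype $2$ constant has an equilateral set of size $n^{3/5-o(1)}$. No smoothness of the norm is assumed. More generally, if $k \geq C m^{5/3} \log m$, then the space contains an isometric copy of every $m$-point metric space with distances in $[1, 1+c/m]$. The points are sampled from a log-concave measure adapted to the norm, and are then corrected by a correlated Gaussian perturbation and a fixed point argument. Petty's conjecture, which predicts a linear bound, remains open.
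\end{abstract}

\section{Introduction}

A subset of a normed space $X$ is equilateral if any two of its points are the same distance apart. Write $e(X)$ for the largest size of such a set. Petty \cite{Petty} conjectured in 1971 that $e(X) \geq \dim X + 1$. The known lower bounds are much smaller, even for norms within a factor of two of a Euclidean norm. Such a change of norm may move every distance, while the problem asks for exact equalities.

\medskip The Dvoretzky dimension $k(X)$ is the largest dimension of a subspace of $X$ whose Banach-Mazur distance from Euclidean space is at most $2$. Our main result bounds $e(X)$ in terms of this parameter.

\begin{theorem} Let $X$ be a finite-dimensional real normed space with $k = k(X) \geq 2$. Then
$$ e(X) \geq c \left( \frac{k}{\log k} \right)^{3/5}, $$
where $c > 0$ is a universal constant.
\label{thm_main}
\end{theorem}

The earlier estimate is $e(X) \geq c k^{1/3}$, see Swanepoel and Villa \cite[Section 2]{SV}. Since many spaces have Dvoretzky dimension proportional to their dimension, we obtain the following.

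\begin{corollary} Let $X$ be a real normed space of dimension $n \geq 2$.
\begin{enumerate}
\item[(i)] Suppose that the cotype $2$ constant of $X$, or its volume ratio, or its Banach-Mazur distance from $\ell_2^n$, is at most $\alpha$. Then $e(X) \geq c_{\alpha} (n/\log n)^{3/5}$, where $c_\alpha > 0$ depends only on $\alpha$.
\item[(ii)] With no assumption on $X$, some quotient $Y$ of $X$ satisfies $e(Y) \geq c (n/\log n)^{3/5}$.
\end{enumerate}
\end{corollary}

Indeed, in (i) we have $k(X) \geq c'_\alpha n$ by \cite{FLM, Milman, ST}, and (ii) follows from (i) and Milman's quotient of subspace theorem \cite{QS}. Part (i) applies, with a universal constant, to all subspaces of $L_p$ and of the Schatten class $S_p$ for $1 \leq p \leq 2$, and to all norms that are $2$-equivalent to these.

\medskip The proof does not require the prescribed distances to be exactly equal. Theorem \ref{thm_main} is a special case of the following statement.

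\begin{theorem} Let $m \geq 2$, and let $X$ be a finite-dimensional real normed space with
$$ k(X) \geq C m^{5/3} \log m. $$
Then every $m$-point metric space whose non-zero distances lie in $[1, 1 + c/m]$ embeds isometrically in $X$. Here $C, c > 0$ are universal constants.
\label{thm_metric}
\end{theorem}

Petty's conjecture was proved in dimension three by Petty \cite{Petty}, in dimension four by Makeev \cite{Makeev}, and recently in dimension five by Yang \cite{Yang} and independently by Chalmers (see \cite{Yang}). It holds for permutation-invariant norms (Kobos \cite{Kobos}), for certain subspaces of $\ell_\infty^N$ of small codimension (Frankl \cite{Frankl}), and for subspaces of $L_p$ with $2 \leq p \leq 4$ (Chalmers, see the introduction of \cite{Chalmers}). For an arbitrary $n$-dimensional space, Swanepoel and Villa \cite{SV} proved that $e(X) \geq \exp(c \sqrt{\log n})$.

\medskip The results closest to ours are those of Brass \cite{Brass} and Dekster \cite{Dekster}, who proved the conjecture for $n$-dimensional spaces within distance $1+1/n$ of $\ell_2^n$. By Milman's theorem \cite{Milman}, the space $X$ has a $(1+\eps)$-Euclidean subspace of dimension at least $c \eps^2 k(X)$. The bound $c k^{1/3}$ comes from combining the two:
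\begin{center}
{\it Find an $m$-dimensional subspace on which the norm is Euclidean up to a factor $1+1/m$. \\ Correct a regular simplex in this subspace by using Brouwer's theorem.}
\end{center}

This approach controls the norm on a whole subspace, although only $\binom{m}{2}$ vectors matter. It is natural to use independent random points instead. In a nearly Euclidean space of dimension $n$, their distances have relative fluctuations of order $n^{-1/2}$. However, even in Euclidean space, arbitrary errors can be corrected only if their relative size is $O(1/m)$. Independent points therefore cannot be expected to go beyond $m \approx \sqrt{n}$. We pass this threshold by making the points dependent:
\begin{center}
{\it Sample independent points from a log-concave measure adapted to the norm. \\ Add a small Gaussian perturbation, whose correlations cancel the errors in the distances. \\ Remove the errors that remain by a fixed point argument.}
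\end{center}

The covariance matrix of the perturbation is dictated by the errors, and the difficulty is to make it positive semi-definite. This is the role of the measure in the first step. It minimizes entropy plus a multiple of the mean distance, and the second variation at the minimum gives a one-sided spectral bound with the required sign. The last step relies on the fact that each entry of the covariance matrix depends on at most two of the points. This leaves enough independence to lengthen any chosen set of edges, with little increase in the others.

\medskip Several ingredients have precedents. The use of a fixed point theorem in this problem follows \cite{Brass, SV}. A log-concave distribution built from the norm, in place of a rotationally-invariant one, is used by Klartag and Moshe \cite{KM} to find almost Euclidean sections; theirs is the uniform measure on a ball of operators. Our variational problem is of a type familiar from mean-field statistical mechanics. Moving a random vector to a nearby point of a convex set of large Gaussian measure is a technique from discrepancy theory, see Rothvoss \cite{Rothvoss}.

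\medskip We comment on sharpness. The tolerance $c/m$ in Theorem \ref{thm_metric} has the optimal order, already for Euclidean $X$. Suppose that $x_1,\ldots,x_{m/2}$ and $y_1,\ldots,y_{m/2}$ are Euclidean points, with distance $d$ inside each group and distance $1$ across. Expanding $|\sum x_i - \sum y_i|^2 \geq 0$ gives $d^2 \leq m/(m-2)$. On the other hand, we do not expect the exponent $3/5$ to be optimal. It appears because the perturbation leaves relative errors of order $m^{1/4} n^{-3/4}$, up to a logarithmic factor, and these must be less than $1/m$. We do not obtain a linear bound, and our theorems say little when $k(X)$ is small.

\medskip The measure is constructed in Section \ref{sec2} and the perturbation in Section \ref{sec3}. In Section \ref{sec4} we show how to lengthen a prescribed set of edges, and we complete the proof of Theorem \ref{thm_metric}. The standard inequalities that we use are stated in the Appendix.

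\medskip We write $x \cdot y$ and $|x|$ for the Euclidean scalar product and norm, $\| \cdot \|_{op}$ and $\| \cdot \|_{HS}$ for the operator and Hilbert-Schmidt norms, and $[m] = \{1,\ldots,m\}$. Lipschitz constants and distances to sets are Euclidean. The letter $G$ denotes a standard Gaussian vector in $\RR^n$, and $\gamma$ is its law. The letters $c, C$, and the constants implicit in $O(\cdot)$, are positive and universal, and may change between occurrences.

\section{A log-concave measure adapted to the norm}
\label{sec2}

We first fix the parameters. Let $A, B \geq 1$ be universal constants, to be chosen in this order in Section \ref{sec3}. The constants denoted by $C$ or $O(\cdot)$ in Sections \ref{sec2} and \ref{sec3} do not depend on them. Let $m$ be sufficiently large in terms of $A$ and $B$; the notation $o(\cdot)$ refers to $m \to \infty$. Set
$$ n = \lceil B m^{5/3} \log m \rceil, \quad \lambda = \sqrt{\frac{m}{\log m}}, \quad s = A \sqrt{\frac{m \log m}{n}}, \quad w = \frac{1}{200 \sqrt{m}}, \quad \delta = 2 w^2 \sqrt{n}. $$
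Thus $s$ has the order of $m^{-1/3}$, and
\begin{equation}
\lambda \leq s \sqrt{n}, \qquad \sqrt{\log m} \leq s^2 \sqrt{n}, \qquad w^2 + \sqrt{\frac{\log m}{n}} = o(s^{3/2}), \qquad m^{3/4} = o(\sqrt{n}).
\label{eq_param}
\end{equation}
Until the end of Section \ref{sec4} we work with a norm $\| \cdot \|$ on $\RR^n$ such that
\begin{equation} 0.99 |x| \leq \| x \| \leq |x| \qquad \qquad (x \in \RR^n). \label{eq_norm} \end{equation}
For $v > 0$ and $z \in \RR^n$ define
$$ \Psi_v(z) = \EE \| z + \sqrt{v} G \|. $$
The function $\Psi_v$ is smooth, even, convex and $1$-Lipschitz, and $\Psi_v(z) \geq \| z \|$. For fixed $z$, the function $t \mapsto \Psi_{t^2}(z)$ is convex. The heat equation and the identity $\Psi_{t^2 v}(tz) = t \Psi_v(z)$ give
\begin{equation} 2 \partial_v \Psi_v = \Delta \Psi_v, \qquad \qquad z \cdot \nabla \Psi_v + 2 v \partial_v \Psi_v = \Psi_v. \label{eq_heat} \end{equation}
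We abbreviate $\Psi = \Psi_{2s}$.

\begin{lemma} There is a probability measure $\mu$ on $\RR^n$, with barycenter at the origin, whose density with respect to $\gamma$ is proportional to $e^{-2 \lambda U}$, where
$$ U(x) = \int \Psi(x-y) \, d\mu(y). $$
Moreover, for every $u \in L^2(\mu)$ with $\int u \, d\mu = 0$,
\begin{equation} \iint \Psi(x-y) u(x) u(y) \, d\mu(x) \, d\mu(y) \geq - \frac{1}{2\lambda} \int u^2 \, d\mu. \label{eq_spec} \end{equation}
\label{lem_mu}
\end{lemma}

\begin{proof} Write $H(\cdot | \cdot)$ for relative entropy and $I(\eta) = \iint \Psi(x-y) \, d\eta(x) \, d\eta(y)$. On probability measures consider
$$ \cF(\eta) = H(\eta | \gamma) + \lambda I(\eta). $$
Both terms are non-negative and weakly lower semi-continuous, and the first has weakly compact sublevel sets. Hence $\cF$ has a minimizer $\mu$. It has finite entropy, and therefore finite second moments. Translating a measure by minus its barycenter $b$ preserves $I$ and lowers the relative entropy by $|b|^2/2$. Thus the barycenter of $\mu$ is the origin.

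\medskip Define $U$ as in the statement, and let $\nu$ be the probability measure proportional to $e^{-2\lambda U} \gamma$. Expanding the quadratic form $I$ around $\mu$, we find that for any $\eta$ of finite entropy,
\begin{equation} \cF(\eta) - \cF(\mu) = H(\eta|\nu) - H(\mu|\nu) + \lambda I(\eta - \mu). \label{eq_expand} \end{equation}
Take $\eta = (1-t)\mu + t\nu$. By the convexity of entropy, the right-hand side is at most $-t H(\mu|\nu) + \lambda t^2 I(\nu - \mu)$. It is non-negative for all small $t > 0$, so $\mu = \nu$.

\medskip Next take $\eta = (1+tu)\mu$, with $u$ bounded and of mean zero. Then (\ref{eq_expand}) reads
$$ 0 \leq \frac{t^2}{2} \int u^2 \, d\mu + \lambda t^2 I(u \mu) + o(t^2) \qquad \qquad (t \to 0). $$
This proves (\ref{eq_spec}) for bounded $u$. The general case follows since $\Psi(x-y)$ belongs to $L^2(\mu \otimes \mu)$.
\end{proof}

The function $U$ is smooth, convex and $1$-Lipschitz. Hence $\mu$ and its Cartesian powers satisfy the concentration and comparison inequalities of Lemma \ref{lem_conc}. Let $a, a'$ be independent with law $\mu$, and set
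$$ \psi(v) = \EE \Psi_v(a - a'), \qquad D = \psi(2s) = \int U \, d\mu, \qquad \rho = \psi'(2s). $$
The number $D$ will be close to the common distance of our points, and $\rho$ measures the effect of a change of variance on a distance.

\begin{lemma} We have $\sqrt{n}/3 \leq \rho \leq \sqrt{n}/2$, and for $s \leq v \leq 3s$,
$$ 1.39 \sqrt{n} \leq \psi(v) \leq 1.42 \sqrt{n}, \qquad \qquad \psi'(v) = (1 + O(s)) \rho. $$
\label{lem_psi}
\end{lemma}

\begin{proof} For a smooth, Lipschitz vector field $V$, integration by parts gives
\begin{equation} \EE \, \text{div} V(a) = \EE \, V(a) \cdot (a + 2\lambda \nabla U(a)). \label{eq_parts} \end{equation}
By Lemma \ref{lem_conc}(ii) we have $\EE |a|^2 \leq n$. By (\ref{eq_parts}) with $V(x) = x$ we have $\EE |a|^2 \geq n - 2\lambda\sqrt{n}$. Put $z = a - a'$. Then $\EE |z|^2 = (2 - o(1)) n$, while the variance of $|z|$ is at most $2$. The bounds for $\psi(v)$ follow from
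$$ 0.99 \, \EE |z| \leq \psi(v) \leq \sqrt{(2+v)n}. $$
Since $\nabla \Psi_v$ is odd, exchanging $a$ and $a'$ shows that $\EE \nabla \Psi_v(z) \cdot a = \frac{1}{2} \EE \nabla \Psi_v(z) \cdot z$. Thus, by (\ref{eq_heat}) and (\ref{eq_parts}),
$$ 2 \psi'(v) = \EE \Delta \Psi_v(z) = \frac{1}{2} \EE \nabla \Psi_v(z) \cdot z + O(\lambda) = \frac{\psi(v)}{2} - v \psi'(v) + O(\lambda). $$
Recalling that $\lambda \leq s \sqrt{n}$, we obtain
$$ \psi'(v) = \frac{\psi(v)}{2(2+v)} + O(s\sqrt{n}). $$
Consequently $\sqrt{n}/3 \leq \psi' \leq \sqrt{n}/2$ on $[s,3s]$. The first term on the right therefore varies by $O(s\sqrt{n})$ on this interval, and the lemma follows.
\end{proof}

We need a similar estimate for individual vectors. Set $r = \sqrt{2s}$ and $r_\pm = r(1 \pm \sqrt{s})$. Call $z \in \RR^n$ {\it regular} if
$$ |\Psi_{t^2}(z) - \psi(t^2)| \leq 5 \sqrt{\log m} \qquad \qquad \text{for } t \in \{ r_-, r, r_+ \}. $$
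By concentration, $a - a'$ is regular with probability at least $1 - m^{-5}$.

\begin{lemma} If $z$ is regular and $|v - 2s| \leq s^{3/2}$, then
$$ \Psi_v(z) = \Psi(z) + (1 + O(\sqrt{s})) \, \rho \, (v - 2s). $$
\label{lem_response}
\end{lemma}

\begin{proof} Write $h(t) = \Psi_{t^2}(z)$. By regularity, Lemma \ref{lem_psi} and (\ref{eq_param}),
$$ \frac{h(r_\pm) - h(r)}{r_\pm - r} = (1 + O(s)) \rho \, (r_\pm + r) + O \left( \frac{\sqrt{\log m}}{s} \right) = 2 r \rho \, (1 + O(\sqrt{s})). $$
The number $t = \sqrt{v}$ lies between $r_-$ and $r_+$. Since $h$ is convex, the slope of its chord between $r$ and $t$ lies between the two slopes above. It remains to multiply by $t - r = (v - 2s)/(t+r)$, and to note that $t + r = 2r(1 + O(\sqrt{s}))$.
\end{proof}

\section{Equalizing the distances by a Gaussian perturbation}
\label{sec3}

Let $a_1,\ldots,a_m$ be independent with law $\mu$. Lemma \ref{lem_response} suggests adding Gaussian vectors $\xi_1,\ldots,\xi_m$ for which $\xi_i - \xi_j$ has variance
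\begin{equation} v_{ij} = 2s - \frac{\Psi(a_i - a_j) - D}{\rho} \label{eq_vij} \end{equation}
in every direction. We will show that such vectors exist once a small fraction of the indices is discarded. Consider the centered kernel
$$ K(x,y) = \Psi(x-y) - U(x) - U(y) + D. $$
For every $x$, the function $K(x, \cdot)$ is $2$-Lipschitz and has mean zero, so its norm in $L^2(\mu)$ is at most $2$. Thus $K$ defines a self-adjoint operator on $L^2(\mu)$ with $\| K \|_{HS} \leq 2$. By (\ref{eq_spec}), all of its eigenvalues are at least $-1/(2\lambda)$.

\medskip Let $\kappa_1, \kappa_2, \ldots$ be the finitely many eigenvalues that exceed $1/\lambda$. Let $u_1, u_2, \ldots$ be corresponding orthonormal eigenfunctions, defined at every point by $u_\ell = K u_\ell / \kappa_\ell$. Set
$$ K_+(x,y) = \sum_\ell \kappa_\ell u_\ell(x) u_\ell(y), \qquad \qquad \chi(x) = 1_{\{ K_+(x,x) \leq 400 \lambda \}}. $$
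Since $\int K_+(x,x) \, d\mu(x) = \sum \kappa_\ell \leq \lambda \sum \kappa_\ell^2 \leq 4\lambda$, we have
\begin{equation} \mu \{ \chi = 0 \} \leq 0.01. \label{eq_chi} \end{equation}

\begin{lemma} Let $M$ be the $m \times m$ matrix with zero diagonal and with off-diagonal entries $\chi(a_i) \chi(a_j) K(a_i,a_j)$. With probability at least $0.99$, all eigenvalues of $M$ are at least $-C\sqrt{m \log m}$.
\label{lem_matrix}
\end{lemma}

\begin{proof} Split $\chi(x) \chi(y) K(x,y) = K_1(x,y) + K_0(x,y)$, where $K_1(x,y) = \chi(x)\chi(y) K_+(x,y)$. The kernel $K_1$ is positive semi-definite and $|K_1| \leq 400\lambda$. Hence the matrix $(K_1(a_i,a_j))$, with its diagonal replaced by zeros, has no eigenvalue below $-400\lambda$. By Markov's inequality and Lemma \ref{lem_dec}, it suffices to prove that for each $T \subseteq [m]$,
\begin{equation} \EE \left\| \big( K_0(a_i,a_j) \big)_{i \in T, \, j \notin T} \right\|_{op}^2 \leq C m \log m. \label{eq_block} \end{equation}
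The operator $K_0$ has norm at most $1/\lambda$. Moreover, $K_+(x,\cdot)$ and $(K - K_+)(x,\cdot)$ are orthogonal projections of $K(x,\cdot)$. Therefore $K_0(x,\cdot)$ and $K_1(x,\cdot)$ have norm at most $2$ in $L^2(\mu)$, for every $x$.

\medskip Apply Lemma \ref{lem_rud} to the vectors $Y_i = K_0(a_i, \cdot) \in L^2(\mu)$ with $i \in T$. Their second moment operator is $K_0^2$. Hence their Gram matrix $Q$ satisfies
$$ \EE \| Q \|_{op} = \EE \Big\| \sum_{i \in T} Y_i \otimes Y_i \Big\|_{op} \leq \frac{2m}{\lambda^2} + C \log m \leq C \log m. $$
Given $(a_i)_{i \in T}$, the columns $Z_j = (K_0(a_i,a_j))_{i \in T}$, for $j \notin T$, are independent and identically distributed, with second moment matrix $Q$. By Lemma \ref{lem_rud} again, the left-hand side of (\ref{eq_block}) is at most
$$ C m \log m + C \log m \cdot \EE \max_{j \notin T} |Z_j|^2. $$
We are left with showing that $\EE \max_j |Z_j|^2 \leq Cm$. We use $K_0^2 \leq 2K^2 + 2K_1^2$. Put $b = (400\lambda)^2$. For every $y$, concentration and the inequality $e^t \leq 1 + 2t$ on $[0,1]$ give
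$$ \EE e^{K(a_i,y)^2/C} \leq 2, \qquad \qquad \EE e^{K_1(a_i,y)^2/b} \leq e^{8/b}. $$
Given $a_j$, the terms corresponding to different $i \in T$ are independent. Bounding the maximum of the exponentials by their sum and using Jensen's inequality, we obtain
$$ \EE \max_{j \notin T} \sum_{i \in T} K(a_i,a_j)^2 \leq C(m + \log m), \qquad \EE \max_{j \notin T} \sum_{i \in T} K_1(a_i,a_j)^2 \leq 8m + b \log m. $$
Both are at most $Cm$, since $\lambda^2 \log m = m$.
\end{proof}

Write $\tau(t)$ for the point of $[-10\sqrt{\log m}, 10\sqrt{\log m}]$ nearest to $t$. Define a symmetric $m \times m$ matrix $\Sigma$ by
$$ \Sigma_{ii} = s - \frac{\tau(U(a_i) - D)}{\rho}, \qquad \qquad \Sigma_{ij} = \chi(a_i)\chi(a_j) \frac{\tau(K(a_i,a_j))}{2\rho} \quad (i \neq j). $$
The entry $\Sigma_{ij}$ depends only on $a_i$ and $a_j$. For all values of $a_1,\ldots,a_m$,
\begin{equation} \max_{i,j} |(\Sigma - s \, \Id)_{ij}| \leq 30 \sqrt{\frac{\log m}{n}} \leq \frac{30 s}{\sqrt{m}}. \label{eq_entries} \end{equation}
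By concentration, each truncation is active with probability at most $m^{-5}$. When no truncation is active and the event of Lemma \ref{lem_matrix} holds, the eigenvalues of $\Sigma$ are at least $s - C \sqrt{m \log m / n}$. We now fix $A$ large enough that this number is positive. Thus $\Sigma$ is positive semi-definite with probability at least $0.98$.

\medskip For a non-empty $J \subseteq [m]$ consider the following experiment. Draw $a_1,\ldots,a_m$. If the matrix $(\Sigma_{ij})_{i,j \in J}$ is not positive semi-definite, abort. Otherwise draw centered, jointly Gaussian vectors $(\xi_j)_{j \in J}$ in $\RR^n$ with $\EE \, \xi_i \otimes \xi_j = \Sigma_{ij} \Id$. Write $\PP_J(E)$ for the probability that the experiment is not aborted and that $E$ occurs, and $\EE_J$ for the integral with respect to $\PP_J$. The measure $\PP_{[m]}$ has total mass at least $0.98$. The following properties are immediate from the construction and from (\ref{eq_entries}).
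\begin{enumerate}
\item[(P1)] If $J' \subseteq J$, and $\Theta \geq 0$ depends only on $a_1,\ldots,a_m$ and $(\xi_j)_{j \in J'}$, then $\EE_J \Theta \leq \EE_{J'} \Theta$.
\item[(P2)] Under $\PP_J$, the vectors $(a_l)_{l \notin J}$ are independent with law $\mu$, and are independent of $(a_j,\xi_j)_{j \in J}$. That is, $\PP_J$ is the corresponding product measure.
\item[(P3)] If $J$ has at most three elements, then $\PP_J$ is a probability measure.
\end{enumerate}
Set $x_i = a_i + \xi_i$ and $z_{ij} = x_i - x_j$. We say that a pair $\{i,j\}$ is {\it accurate} if
\begin{equation} \big| \, \| z_{ij} \| - D \, \big| \leq \delta \qquad \text{and} \qquad \Psi_{w^2}(z_{ij}) \leq \| z_{ij} \| + \delta. \label{eq_accurate} \end{equation}
This property depends only on $z_{ij}$.

\begin{proposition} Provided that $B$ is large enough, outside an event of $\PP_{[m]}$-measure $o(1)$, every pair $\{i,j\}$ with $\chi(a_i) = \chi(a_j) = 1$ is accurate.
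\label{prop_accurate}
\end{proposition}

\begin{proof} By (P1) and the union bound, it suffices to bound the failure probability of one pair under $\PP_{\{i,j\}}$ by $O(m^{-3})$. We may assume that $z = a_i - a_j$ is regular, that $\chi(a_i) = \chi(a_j) = 1$, and that there is no truncation in $\Sigma_{ii}, \Sigma_{jj}, \Sigma_{ij}$. Then $\Sigma_{ii} + \Sigma_{jj} - 2\Sigma_{ij}$ equals the number $v_{ij}$ in (\ref{eq_vij}). Thus, given $a_i$ and $a_j$, the vector $z_{ij}$ is distributed as $z + \sqrt{v_{ij}} G$.

\medskip Regularity gives $|\Psi(z) - D| \leq 5\sqrt{\log m}$. By (\ref{eq_param}), Lemma \ref{lem_response} applies to both $v_{ij}$ and $v_{ij} + w^2$. Since $2\rho w^2 \leq \delta/2$, it yields
$$ |\Psi_{v_{ij}}(z) - D| \leq C\sqrt{s \log m}, \qquad \qquad \Psi_{v_{ij} + w^2}(z) \leq D + \frac{\delta}{2} + C\sqrt{s \log m}. $$
Here $\Psi_{v_{ij}}(z)$ and $\Psi_{v_{ij}+w^2}(z)$ are the conditional means of $\| z_{ij} \|$ and $\Psi_{w^2}(z_{ij})$. These two random variables are $\sqrt{3s}$-Lipschitz functions of $G$. Hence, with conditional probability at least $1 - m^{-3}$,
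$$ \big| \, \| z_{ij} \| - D \, \big| \leq C\sqrt{s \log m}, \qquad \qquad \Psi_{w^2}(z_{ij}) \leq D + \frac{\delta}{2} + C\sqrt{s \log m}. $$
Finally,
$$ \frac{\sqrt{s \log m}}{\delta} = 20000 \sqrt{A} \left( \frac{m^{5/3} \log m}{n} \right)^{3/4} \leq \frac{20000 \sqrt{A}}{B^{3/4}}. $$
We fix $B$ so large that $C\sqrt{s \log m} \leq \delta/4$, and (\ref{eq_accurate}) follows.
\end{proof}

\section{Lengthening a prescribed set of edges}
\label{sec4}

In this section we move each point $x_i$ away from a prescribed set $S$ of the other points, with little increase in its distances to the rest. The displacement will be close to a linear combination of the vectors $a_j$ with $j \in S$.

\medskip For $z \in \RR^n$, let $f(z)$ be the subgradient of $\| \cdot \|$ at $z$ of least Euclidean length. Then $f$ is an odd Borel map, $f(z) \cdot z = \| z \|$, and $f(z) \cdot y \leq \| y \|$ for all $y$. In particular $|f| \leq 1$. Write $f_{ij} = f(z_{ij})$ and
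$$ \Gamma_i = \EE_{\{i,j\}} \left[ f_{ij} \otimes f_{ij} \, | \, a_i, \xi_i \right]. $$
This is a function of $(a_i,\xi_i)$ that does not depend on the choice of $j \neq i$. Let $P_i$ be the orthogonal projection onto the span of the eigenvectors of $\Gamma_i$ with eigenvalue at most $100/n$. Since the trace of $\Gamma_i$ is at most one,
\begin{equation} \dim \ker P_i \leq \frac{n}{100}, \qquad \qquad \| P_i \Gamma_i P_i \|_{HS}^2 \leq \frac{100}{n}. \label{eq_proj} \end{equation}
For $i \in J \subseteq [m]$, let $F_{i,J}$ be the matrix with rows $P_i f_{ij}$, where $j \in J \setminus \{i\}$.

\begin{lemma} We have $\EE_J \| F_{i,J} \|_{op}^4 \leq Cm$.
\label{lem_gram}
\end{lemma}

\begin{proof} The fourth power of the operator norm is at most $\sum_{j,l} (f_{ij} \cdot P_i f_{il})^2$. The terms with $j = l$ contribute at most $m$. By (P1), it suffices to show that for distinct $i,j,l$,
\begin{equation} \EE_{\{i,j,l\}} (f_{ij} \cdot P_i f_{il})^2 \leq \frac{C}{m}. \label{eq_triple} \end{equation}
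Condition on $a_i, a_j, a_l$ and $\xi_i$. We may write
$$ \xi_j = \frac{\Sigma_{ij}}{\Sigma_{ii}} \xi_i + \sigma_j G_j, \qquad \qquad \sigma_j^2 = \Sigma_{jj} - \frac{\Sigma_{ij}^2}{\Sigma_{ii}}, $$
and similarly for $\xi_l$. Here $G_j, G_l$ are jointly Gaussian standard vectors with $\EE \, G_j \otimes G_l = \omega \, \Id$, where by (\ref{eq_entries}),
$$ |\omega| = \frac{|\Sigma_{jl} - \Sigma_{ij}\Sigma_{il}/\Sigma_{ii}|}{\sigma_j \sigma_l} \leq \frac{C}{\sqrt{m}}. $$
Regard $\Phi_j = P_i f_{ij} \otimes P_i f_{ij}$ as a function of $G_j$, and $\Phi_l$ as a function of $G_l$. For $\theta \in [-1,1]$, let $h(\theta)$ be the expectation of
$$ \langle \Phi_j, \Phi_l \rangle_{HS} = (f_{ij} \cdot P_i f_{il})^2 $$
when the correlation $\omega$ is replaced by $\theta$. Expanding in Hermite polynomials gives $h(\theta) = \sum_{k \geq 0} c_k \theta^k$. Since $\| \Phi_j \|_{HS}, \| \Phi_l \|_{HS} \leq 1$, the Cauchy-Schwarz inequality shows that $\sum |c_k| \leq 1$. The function $h$ is non-negative, and so
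$$ h(\omega) \leq h(\omega) + h(-\omega) \leq 2h(0) + 2\omega^2. $$
Now $h(0)$ is the scalar product of the conditional means of $\Phi_j$ and $\Phi_l$. Given $(a_i,\xi_i)$, the vectors $a_j$ and $a_l$ are independent with law $\mu$. The conditional mean of $\Phi_j$ does not involve $a_l$, and its average over $a_j$ is $P_i \Gamma_i P_i$. The same holds with $j$ and $l$ exchanged. Thus the average of $h(0)$ over $a_j$ and $a_l$ is $\| P_i \Gamma_i P_i \|_{HS}^2$, and (\ref{eq_triple}) follows from (\ref{eq_proj}).
\end{proof}

For $S \subseteq [m] \setminus \{i\}$, let $L_{i,S}$ be the set of all $y \in P_i(\RR^n)$ such that
\begin{equation} \| z_{ij} \pm y \| \leq \| z_{ij} \| + 2\delta \qquad \text{for all } j \notin S \cup \{i\} \text{ with } \{i,j\} \text{ accurate}. \label{eq_L} \end{equation}
This set is closed, convex and centrally-symmetric, and it depends only on $(a_j,\xi_j)_{j \notin S}$. Let $R_i$ be the matrix, indexed by $[m] \setminus \{i\}$, with zero diagonal and with off-diagonal entries $(R_i)_{jl} = f_{ij} \cdot P_i a_l$. For a large universal constant $C_0$, call the index $i$ {\it good} if the following hold:
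\begin{enumerate}
\item[(a)] $\chi(a_i) = 1$.
\item[(b)] $\| F_{i,[m]} \|_{op} \leq C_0 m^{1/4}$ and $\| R_i \|_{op} \leq C_0 m^{3/4}$.
\item[(c)] $|a_i| + |\xi_i - \xi_j| + |a_j - P_i a_j| \leq 1.12\sqrt{n}$ for all $j \neq i$.
\item[(d)] For every $S \subseteq [m] \setminus \{i\}$ and every unit vector $t \in \RR^S$,
$$ \dist \Big( \frac{w}{2} \sum_{j \in S} t_j P_i a_j, \, L_{i,S} \Big) \leq C_0 w \sqrt{m}. $$
\end{enumerate}

\begin{lemma} For each $i$ we have $\PP_{[m]}(i \text{ is not good}) \leq 0.03$.
\label{lem_good}
\end{lemma}

\begin{proof} Condition (a) is covered by (\ref{eq_chi}). For (b), fix $T \subseteq [m] \setminus \{i\}$ and put $J = [m] \setminus T$. The block of $R_i$ with rows in $J \setminus \{i\}$ and columns in $T$ is the matrix $N$ with columns $F_{i,J} a_l$, for $l \in T$. Work under $\PP_J$ and condition on $(a_j,\xi_j)_{j \in J}$. By (P2), for unit vectors $\alpha, \beta$, the quantity $\alpha \cdot N\beta$ is a linear function of independent vectors with law $\mu$. It has mean zero and Lipschitz constant at most $\| F_{i,J} \|_{op}$. Concentration and a union bound over $1/4$-nets of size at most $9^m$ bound the conditional mean of $\| N \|_{op}$ by $C\sqrt{m} \| F_{i,J} \|_{op}$. Hence, by (P1), Lemma \ref{lem_gram} and Lemma \ref{lem_dec},
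$$ \EE_{[m]} \| R_i \|_{op} \leq C m^{3/4}. $$
By Markov's inequality and Lemma \ref{lem_gram}, condition (b) fails with measure at most $0.01$ if $C_0$ is large.

\medskip For (c), we have $\EE |a_i| \leq \sqrt{n}$. Under $\PP_{\{i,j\}}$, the vector $\xi_i - \xi_j$ is conditionally Gaussian with variance at most $3s = o(1)$ in every direction. Under $\PP_{\{i\}}$, the vector $a_j$ is independent of $P_i$, so Lemma \ref{lem_conc}(ii) and (\ref{eq_proj}) bound the conditional mean of $|a_j - P_i a_j|$ by $\sqrt{n}/10$. By concentration and (P1), condition (c) fails with measure $o(1)$.

\medskip For (d), fix a non-empty $S$ and put $J = [m] \setminus S$. Work under $\PP_J$ and condition on $(a_j,\xi_j)_{j \in J}$, which determines $P_i$ and $L_{i,S}$. For an accurate pair $\{i,j\}$, Jensen's inequality gives
$$ \EE \| z_{ij} \pm w P_i G \| \leq \Psi_{w^2}(z_{ij}) \leq \| z_{ij} \| + \delta, $$
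where the expectation is over $G$ only. Each of the at most $2m$ inequalities in (\ref{eq_L}) therefore fails for $y = w P_i G$ with probability at most $\exp(-\delta^2/(2w^2)) = \exp(-n/(20000m))$. Thus $w P_i G \in L_{i,S}$ with probability at least $1/2$. The function
$$ \varphi(y) = \dist(w P_i y, L_{i,S}) / w $$
is convex and $1$-Lipschitz, and it vanishes on a set of Gaussian measure at least $1/2$. Hence $\EE \varphi(G) \leq C$.

\medskip Let $t \in \RR^S$ be a unit vector. Then $\varphi(\sum_{j \in S} t_j a_j)$ is a convex, $1$-Lipschitz function of $(a_j)_{j \in S}$. By (P2) and Lemma \ref{lem_conc}, its conditional mean is at most $C$, and it exceeds $C + 3\sqrt{m}$ with conditional probability at most $e^{-4m}$. Take a $1/2$-net of the unit sphere in $\RR^S$, of size at most $5^m$. Its convex hull contains the ball of radius $1/2$. By the convexity of $\varphi$, (P1), and a union bound over the net and over $S$, condition (d) fails with measure at most $10^m e^{-4m} = o(1)$.
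\end{proof}

By Lemma \ref{lem_good} and Markov's inequality, the event that fewer than $m/2$ indices are good has measure at most $0.06$. Since $\PP_{[m]}$ has mass at least $0.98$, Proposition \ref{prop_accurate} provides an outcome, and a set $I \subseteq [m]$ with at least $m/2$ elements, such that all indices in $I$ are good and all pairs in $I$ are accurate. We fix this outcome. The rest of the argument is deterministic.

\begin{proposition} For any $i \in I$ and $S \subseteq I \setminus \{i\}$ there exists $y \in L_{i,S}$ such that
$$ f_{ij} \cdot y \geq 5\delta \qquad \qquad \text{for all } j \in S. $$
\label{prop_lengthen}
\end{proposition}

\begin{proof} If $S$ is empty, take $y = 0$. Otherwise, suppose that no such $y$ exists. Then the convex set $\{ (f_{ij} \cdot y)_{j \in S} \, ; \, y \in L_{i,S} \}$ is disjoint from the orthant $(5\delta,\infty)^S$. By separation, there is a unit vector $t \in \RR^S$ with non-negative entries such that
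\begin{equation} \sum_{j \in S} t_j f_{ij} \cdot y \leq 5\delta \sum_{j \in S} t_j \leq 5\delta\sqrt{m} \qquad \qquad (y \in L_{i,S}). \label{eq_sep} \end{equation}
For $j \in S$ we have $-P_i a_j = z_{ij} - a_i - (\xi_i - \xi_j) + (a_j - P_i a_j)$. Hence, by (c) and Lemma \ref{lem_psi},
$$ - f_{ij} \cdot P_i a_j \geq \| z_{ij} \| - 1.12\sqrt{n} \geq D - \delta - 1.12\sqrt{n} \geq \frac{\sqrt{n}}{4}. $$
Put $y_0 = -(w/2) \sum_{j \in S} t_j P_i a_j$. By (d) and the symmetry of $L_{i,S}$, there is $y \in L_{i,S}$ with $|y - y_0| \leq C_0 w\sqrt{m}$. Both $y$ and $y_0$ lie in the range of $P_i$. Therefore, by (b) and (\ref{eq_param}),
\begin{align*}
\sum_{j \in S} t_j f_{ij} \cdot y & \geq \frac{w}{2} \left( \frac{\sqrt{n}}{4} - \| R_i \|_{op} \right) - \| F_{i,[m]} \|_{op} \, |y - y_0| \\
& \geq w \left( \frac{\sqrt{n}}{8} - C m^{3/4} \right) \geq \frac{w\sqrt{n}}{10} = 10 \delta \sqrt{m}.
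\end{align*}
This contradicts (\ref{eq_sep}).
\end{proof}

\subsection{From inequalities to exact distances}

We use the Poincar\'e-Miranda theorem (see \cite{Kulpa}). It states that a continuous map $g: [0,1]^N \to \RR^N$ has a zero, provided that for each $e$ the coordinate $g_e$ is non-positive on the face $p_e = 0$ and non-negative on the face $p_e = 1$.

\begin{proof}[Proof of Theorem \ref{thm_metric}]
We first continue in the setting above. For each pair $\{i,j\} \subseteq I$ let a number $d_{ij} \in [D + 3\delta, D + 4\delta]$ be given. We will find points with exactly these distances.

\medskip Let $\cG$ be a graph on the vertex set $I$. For each $i \in I$, apply Proposition \ref{prop_lengthen} with $S$ the set of neighbors of $i$ in $\cG$. Denote the resulting vector by $y_i$, and set $x_i^{\cG} = x_i + y_i/2$. If $\{i,j\}$ is not an edge of $\cG$, then by (\ref{eq_L}),
\begin{equation} \| x_i^{\cG} - x_j^{\cG} \| \leq \frac{\| z_{ij} + y_i \| + \| z_{ji} + y_j \|}{2} \leq \| z_{ij} \| + 2\delta \leq D + 3\delta. \label{eq_off} \end{equation}
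If $\{i,j\}$ is an edge of $\cG$, then since $f_{ji} = -f_{ij}$,
\begin{equation} f_{ij} \cdot (x_i^{\cG} - x_j^{\cG}) = \| z_{ij} \| + \frac{f_{ij} \cdot y_i + f_{ji} \cdot y_j}{2} \geq D + 4\delta. \label{eq_on} \end{equation}
Given numbers $p_{ij} \in [0,1]$ indexed by the pairs in $I$, let $x_i(p)$ be the expectation of $x_i^{\cG}$, where $\cG$ contains each edge $\{i,j\}$ independently with probability $p_{ij}$. This is a continuous function of $p$. If $p_{ij} = 0$, then (\ref{eq_off}) and the triangle inequality give $\| x_i(p) - x_j(p) \| \leq d_{ij}$. If $p_{ij} = 1$, then since $f_{ij}$ does not depend on $\cG$, inequality (\ref{eq_on}) gives
$$ \| x_i(p) - x_j(p) \| \geq f_{ij} \cdot (x_i(p) - x_j(p)) \geq d_{ij}. $$
By the Poincar\'e-Miranda theorem there exists $p$ with $\| x_i(p) - x_j(p) \| = d_{ij}$ for all pairs.

\medskip Recall that $\delta = \sqrt{n}/(20000m)$ and $D \leq 1.42\sqrt{n}$. Hence $(D+4\delta)/(D+3\delta) \geq 1 + c/m$. After rescaling, we have proved the following for all $m$ larger than a universal constant $m_0$: if $n = \lceil B m^{5/3} \log m \rceil$ and the norm satisfies (\ref{eq_norm}), then $(\RR^n, \| \cdot \|)$ contains an isometric copy of every metric space with at most $m/2$ points and with distances in $[1, 1+c/m]$.

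\medskip Now let $X$ and $m \geq 2$ be as in the theorem. By Milman's theorem \cite{Milman}, the space $X$ has a subspace of dimension at least $c \, k(X)$ on which (\ref{eq_norm}) holds for a suitable Euclidean structure. If the constant $C$ in the theorem is large enough, we may apply the preceding statement inside this subspace, with $2m + m_0$ in place of $m$. This completes the proof.
\end{proof}

Theorem \ref{thm_main} follows by taking all distances equal to one and $m = \lfloor c (k/\log k)^{3/5} \rfloor$ for a small universal constant $c > 0$. If this integer is less than $2$, there is nothing to prove.

\appendix \section{Appendix}

Part (i) of the next lemma is the Gaussian concentration inequality for uniformly log-concave measures, see Ledoux \cite[Chapter 5]{Ledoux}. Part (ii) is due to Harg\'e \cite{Harge}.

\begin{lemma} Let $Y$ be a random vector in $\RR^N$ whose density with respect to the standard Gaussian measure is log-concave.
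\begin{enumerate}
\item[(i)] If $\varphi$ is $1$-Lipschitz, then $\EE e^{t(\varphi(Y) - \EE \varphi(Y))} \leq e^{t^2/2}$ for all $t \in \RR$. In particular $\varphi(Y)$ has variance at most one, and $\PP(\varphi(Y) - \EE \varphi(Y) \geq t) \leq e^{-t^2/2}$ for $t \geq 0$.
\item[(ii)] If $\EE Y = 0$ and $\varphi$ is convex, then $\EE \varphi(Y) \leq \EE \varphi(Z)$, where $Z$ is a standard Gaussian vector in $\RR^N$.
\end{enumerate}
\label{lem_conc}
\end{lemma}

The following decoupling inequality is standard.

\begin{lemma} Let $M$ be a square matrix with zero diagonal, and let $T$ be a uniformly distributed subset of its index set. Then
$$ \| M \|_{op} \leq 4 \, \EE_T \left\| (M_{ij})_{i \in T, \, j \notin T} \right\|_{op}. $$
\label{lem_dec}
\end{lemma}

\begin{proof} For $i \neq j$, the event that $i \in T$ and $j \notin T$ has probability $1/4$. Thus $M$ is four times the average of these blocks, each extended by zeros. Apply the triangle inequality.
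\end{proof}

The last lemma is Rudelson's inequality \cite{Rudelson}, in the form given by Vershynin \cite[Theorem 5.48]{Vershynin}. The bound does not depend on the dimension, so it passes to a separable Hilbert space by taking finite-rank projections.

\begin{lemma} Let $m \geq 2$ and $N \leq m$. Let $Y_1,\ldots,Y_N$ be independent, identically distributed random vectors in a separable Hilbert space, with $\EE |Y_1|^2 < \infty$. Then
$$ \EE \Big\| \sum_{j=1}^N Y_j \otimes Y_j \Big\|_{op} \leq 2N \, \| \EE \, Y_1 \otimes Y_1 \|_{op} + C \log m \cdot \EE \max_{j} |Y_j|^2. $$
\label{lem_rud}
\end{lemma}

\end{document}
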